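# Multiple mean-payoff objectives in MDPs: optimal memory and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Brožek, Chatterjee, Forejt and Kučera proved that every achievable vector of expected mean payoffs in an MDP is achieved with two stochastically updated memory elements. We show that one deterministically updated bit suffices. We then treat the later generalisation to $m$ constraints on expectations, probabilities and conditional value-at-risk (CVaR). The worst-case memory of $\varepsilon$-witnesses is exactly $m$ with stochastic update and exactly $2m-1$ with deterministic update. The decision problem is NP-complete without CVaR constraints, which settles an open question, and $\exists\mathbb R$-complete in general. Finally, for fixed accuracy and bounded rewards, we approximate the Pareto curve in quasi-polynomial time, with a matching lower bound.

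## 1. Introduction

### 1.1 The problem

An MDP has a finite set $S$ of states, a finite set $A$ of actions and an initial state $s_0$. Each action $a$ is enabled in one state $\mathrm{src}(a)$ and has a rational successor distribution $\delta(a)$. Rewards are $r:A\to\mathbb Q^k$, and $W=\max_{a,i}|r_i(a)|$. If $A_t$ is the $t$-th action of a run, its mean-payoff vector $X$ is given by
$$X_i=\liminf_{T\to\infty}\frac1T\sum_{t\le T}r_i(A_t).$$

Strategies are defined as in [1, 2, 4]. A strategy has a memory set $M$, an initial distribution on $M$, a next-move function $S\times M\to \mathrm{Dist}(A)$ and an update function $A\times S\times M\to\mathrm{Dist}(M)$. It is *deterministic-update* if the initial distribution and all updates are Dirac. Its moves may still be random.

A *query* is a list of $m\ge1$ constraints with rational parameters, of the following types:

- **(E)** $\mathbb E[X_i]\ge c$.
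- **(S)** $\mathbb P[X_i\ge v_i\text{ for all }i\in I]\ge p$. For $|I|=1$ this is a *percentile* (value-at-risk) constraint.
- **(C)** $\mathrm{CVaR}_p(X_i)\ge c$, where $0<p<1$.

Here $\mathrm{CVaR}_p(Y)$ is the mean of the lowest $p$-fraction of the distribution of $Y$. We use the standard formulas [9]
$$\mathrm{CVaR}_p(Y)=\max_{t\in\mathbb R}\Big(t-\tfrac1p\mathbb E[(t-Y)^+]\Big)=\min\Big\{\tfrac1p\mathbb E[VY]:0\le V\le1,\ \mathbb E V=p\Big\}.\tag{1}$$

A *witness* is a strategy that satisfies the query. An *$\varepsilon$-witness* satisfies it with $X+\varepsilon\mathbf 1$ in place of $X$. Exact witnesses can require infinite memory [1].

A vector $v$ is *achievable* if $\mathbb E X\ge v$ under some strategy. An *$\varepsilon$-Pareto set* is a set $P$ of achievable vectors such that every achievable $v$ satisfies $v\le u+\varepsilon\mathbf 1$ for some $u\in P$.

### 1.2 Best previous results

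**Expectations.** The main theorem of [1] characterises achievability by a linear program and gives witnesses with two stochastically updated memory elements. The deterministic-update witnesses of [1, §4.1] use memory that grows with the MDP. The algorithms for $\varepsilon$-Pareto sets in [1, 2] are exponential in $k$.

**Percentiles.** Conjunctions of percentile constraints go back to Filar, Krass and Ross [7]. Randour, Raskin and Sankur [3] solved them in time exponential in the number of constraints. Chatterjee, Křetínská and Křetínský [2] did so with expectation constraints added. Their $\varepsilon$-witnesses use memory exponential in $k$. For percentile constraints, Křetínský and Meggendorfer [4] record that "the complexity is an open question and not even NP-hardness is known".

**CVaR.** With at most one constraint of each type per coordinate, [4] gives a polynomial algorithm for $k=1$. When $k$ is part of the input, it proves NP-hardness, a PSPACE bound for types (E) and (C), and an EXPSPACE bound when percentiles are added.

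### 1.3 New results

A *one-bit strategy* is a deterministic-update strategy with memory $\{0,1\}$. The bit starts at $0$ and becomes $1$ forever when an action from a fixed set of *triggers* is first played.

**Theorem 1.** Every achievable vector is achieved by a one-bit strategy. For a rational vector, such a strategy is computable in polynomial time.

This is optimal, because memoryless strategies do not suffice [1].

**Theorem 2.** Suppose a query with $m$ constraints has a witness. For every $\varepsilon>0$ it has

1. an $\varepsilon$-witness that initially draws one of $m$ memoryless strategies, and so uses $m$ memory elements;
2. a deterministic-update $\varepsilon$-witness with $2m-1$ memory elements.

For every $m$, both memory bounds are optimal, even on an MDP with one state and two actions.

**Theorem 3.** Deciding whether a query has a witness has the following complexity.

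- **(a)** For types (E) and (S) it is NP-complete. It is NP-hard already for percentile constraints on a one-state MDP with rewards in $\{0,1\}$.
- **(b)** It stays in NP if any fixed number of (C) constraints is added. It is NP-hard already for $k=2$ with just one (E) and one (C) constraint.
- **(c)** In general it is complete for $\exists\mathbb R$, the class of the existential theory of the reals. It is $\exists\mathbb R$-hard already for $\mathrm{CVaR}_{1/2}$ constraints alone.

The hard instances have at most one constraint per coordinate, so they lie in the settings of [2, 3, 4]. The rewards in [4] are on states. This makes no difference: subdivide each action $a$ by a state with reward $2r(a)$, and give the old states reward $0$.

**Theorem 4.** For $0<\varepsilon\le W$, an $\varepsilon$-Pareto set can be computed in time $|A|^{O(W^2\log(2k)/\varepsilon^2)}$ times a polynomial in the input size. The exponent is optimal up to a constant factor: for large $n$ and $n^{-1/5}\le\varepsilon\le1/16$, there is an MDP with $|A|=n$, $k=2n$ and $W=1$ in which every $\varepsilon$-Pareto set has $n^{\Omega(\log n/\varepsilon^2)}$ points.

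The proof of Theorem 3(b) also shows that minimising the variance of a mean payoff is NP-hard (Corollary 12).

## 2. Preliminaries

An *end component* is a set of states, together with a nonempty set of their actions, that is closed under $\delta$ and strongly connected. The maximal ones (MECs) are disjoint and computable in polynomial time.

For $x\in\mathbb R^A$ put
$$Rx=\sum_a x_a\,r(a),\qquad (\partial x)(s)=\sum_{\mathrm{src}(a)=s}x_a-\sum_a x_a\,\delta(a)(s).$$
We write $e_s$ for a unit vector. For an end component $C$, $x(C)$ is the sum of $x$ over its actions. For $w\in\mathbb R^S$, $w(C)$ is the sum over its states.

**Circulations.** A *circulation* is a vector $x\ge0$ with $\partial x=0$. Let $\xi_x$ be the memoryless strategy that plays actions with probabilities proportional to $x$.

The state marginal of $x$ is invariant under $\xi_x$. Hence the support of $x$ splits into state-disjoint recurrent classes, the *components* of $x$. Each component $D$ is an end component, and $x|_D$ is a circulation. From any state of $D$, the action frequencies under $\xi_x$ converge almost surely to $x|_D/x(D)$.

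For a MEC $C$, let $F_C$ be the polytope of circulations of total mass $1$ supported in $C$. Playing uniformly among the actions of $C$ gives a frequency vector $u_C\in F_C$ that is positive on all actions of $C$.

**Stopping flows.** A *stopping flow* is a pair $y\in\mathbb R^A_{\ge0}$, $w\in\mathbb R^S_{\ge0}$ such that $\partial y+w=e_{s_0}$ and $w$ vanishes outside the MECs. Summing over states gives $\sum_s w_s=1$.

Suppose a run starts in $s$ and is stopped after finite expected time, in a state with distribution $\mu$. Counting entries and exits shows that its expected action counts $y$ satisfy
$$\partial y=e_s-\mu.\tag{2}$$

We use four known facts.

- **F1** (see [1]). Almost every run eventually stays in a MEC. Let $\Omega_C$ be the event that this MEC is $C$. We call $(\mathbb P[\Omega_C])_C$ the *absorption vector* of the strategy.
- **F2** ([1, Theorem 4.1]). A vector $v$ is achievable if and only if there are a stopping flow $(y,w)$ and a circulation $x$ with $Rx\ge v$ and $x(C)=w(C)$ for every MEC $C$.
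- **F3** ([1, proof of Proposition 5.1]). For $z\in F_C$ and any starting state in $C$, some strategy stays in $C$ and ensures $X\ge Rz$ almost surely.
- **F4** ([8]). For a single expected mean payoff, some pure memoryless strategy is optimal from every state.

**Lemma 5.** Let $(y,w)$ be a stopping flow, and put $n(s)=w_s+\sum_{\mathrm{src}(a)=s}y_a$. Consider the process that, in state $s$, plays $a$ with probability $y_a/n(s)$ and stops with probability $w_s/n(s)$. It stops almost surely, and it stops in $s$ with probability $w_s$.

*Proof.* We have $n(s)=e_{s_0}(s)+\sum_a y_a\delta(a)(s)$. So the process visits only states with $n(s)>0$. Also $n=e_{s_0}+nQ$, where $Q$ is its substochastic transition matrix.

Iterating gives $n\ge\sum_{t\ge0}e_{s_0}Q^t$. Thus $s$ is visited at most $n(s)$ times in expectation. The process therefore stops almost surely, and it stops in $s$ with probability at most $w_s$. Since $\sum_s w_s=1$, equality holds. ∎

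Let $\Lambda$ be the set of vectors $(w(C))_C$ arising from stopping flows. It is a bounded projection of a polyhedron, hence a polytope.

It is exactly the set of absorption vectors. One inclusion follows from Lemma 5, by staying in the current MEC after stopping. For the other, apply F2 with one reward per MEC $C$, the indicator of its actions. This gives $w(C)\ge\mathbb P[\Omega_C]$ for all $C$, and both sides sum to $1$.

## 3. One bit suffices

The strategy of [1] follows a stopping flow and uses a private coin to decide when to stop. We reroute the flow so that stopping is signalled by an action that is never played otherwise. The idea is related to the halting states of Lovász and Winkler [10].

**Lemma 6 (triggers).** Let $(y,w)$ be a stopping flow and $C$ a MEC. Let $x$ be a circulation supported in $C$, with components $D_1,\dots,D_l$ and with $x(C)=w(C)>0$. By changing $y$ and $w$ only on $C$, one can obtain a stopping flow $(y',w')$ and actions $a_j\in D_j$ such that
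$$y'_{a_j}=0\ \text{ for all }j,\qquad w'|_C=\sum_j x(D_j)\,e_{\mathrm{src}(a_j)}.$$
For rational data this takes polynomial time.

*Proof.* Put $\mu_j=x(D_j)$ and fix a state $t_j$ of $D_j$.

*Step 1.* For a state $s$ of $C$, let $g^{s,j}$ be the expected action counts of uniform play in $C$ from $s$ until $t_j$ is reached. By (2), $\partial g^{s,j}=e_s-e_{t_j}$. Add
$$\sum_{s\in C}\sum_j \frac{w_s\mu_j}{w(C)}\,g^{s,j}$$
to $y$, and replace $w|_C$ by $\sum_j\mu_je_{t_j}$. The result is a stopping flow.

*Step 2.* For the new $y$, let $a_j$ minimise $y_a/x_a$ over the actions of $D_j$, and let $\theta_j$ be the minimum. Subtract $\sum_j\theta_j\,x|_{D_j}$ from $y$. This preserves $\partial y$ and nonnegativity, and now $y_{a_j}=0$ for all $j$.

*Step 3.* Run $\xi_x$ from $t_j$, and stop when it first selects $a_j$, without executing $a_j$. The expected duration is finite, because $D_j$ is a finite recurrent class. The expected counts $h^j$ are supported in $D_j\setminus\{a_j\}$, and $\partial h^j=e_{t_j}-e_{\mathrm{src}(a_j)}$.

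Add $\sum_j\mu_jh^j$ to $y$, and move the stopping mass $\mu_j$ from $t_j$ to $\mathrm{src}(a_j)$. The result is a stopping flow. The components are disjoint, so every $a_j$ still has flow $0$.

The vectors $g^{s,j}$ and $h^j$ are found by solving linear systems, which gives the time bound. ∎

**Proof of Theorem 1.** Take $x,y,w$ from F2, by linear programming if $v$ is rational. Apply Lemma 6 to $x|_C$ in every MEC with $w(C)>0$. This yields one trigger $a_D$ for each component $D$ of $x$.

While the bit is $0$, follow the process of Lemma 5 for the new flow. When that process would stop in $\mathrm{src}(a_D)$, play $a_D$. Triggers have flow $0$, so they are played on no other occasion. Once the bit is $1$, play $\xi_x$.

The bit is set by $a_D$ with probability $x(D)$. The run then remains in $D$, and $X=R(x|_D)/x(D)$ almost surely. Hence $\mathbb EX=Rx\ge v$. ∎

## 4. The structure of witnesses

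**Lemma 7.** Under any strategy, almost every run in $\Omega_C$ satisfies $X\le Rz$ for some $z\in F_C$ depending on the run. Consequently, if $\mathbb P[\Omega_C]>0$, then $\mathbb E[X\mid\Omega_C]\le Ru$ for some $u\in F_C$.

*Proof.* Let $S_t$ be the $t$-th state, and let $z^T$ be the vector of empirical action frequencies up to time $T$. For each $s$, the sum
$$\sum_{t\le T}\big(\mathbf 1[S_{t+1}=s]-\delta(A_t)(s)\big)$$
is a martingale with bounded increments, so it is $o(T)$ almost surely. It differs from $T\,\partial z^T(s)$ by at most $1$.

Hence, on almost every run of $\Omega_C$, every limit point $z$ of $(z^T)$ lies in $F_C$. The definition of $\liminf$ gives $X\le Rz$. The last claim holds because the downward closure of $RF_C$ is closed and convex. ∎

All three types of constraint are preserved when $X$ increases. This gives a first extension of Theorem 1.

**Corollary 8.** For $k=1$, every query that has a witness has a one-bit witness.

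*Proof.* Let $\lambda$ be the absorption vector of a witness, and let $z_C$ maximise $Rz$ over $F_C$. Each normalised component of $z_C$ is also a maximiser. Apply the construction of Theorem 1 to $x=\sum_C\lambda_Cz_C$ and a stopping flow for $\lambda$. The resulting strategy has absorption vector $\lambda$, and $X=Rz_C$ almost surely on $\Omega_C$. By Lemma 7, its payoff distribution dominates that of the witness. ∎

*Remark.* It is stated in [2, §1] and [4, Fig. 6] that deterministic-update memory must depend on the MDP even for $k=1$. Corollary 8 shows that this is not so when the update can read the last action, as the definitions in those papers allow. For example, let a state have a loop $a$ and an action $b$ that leaves with small probability $\eta$ and otherwise returns. Play $b$ with probability $q$, and use $a$ as the trigger. The run leaves with probability $q\eta/(1-q+q\eta)$, which takes every value in $[0,1]$.

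A *simple plan* consists of:

- a set $U$ of MECs;
- a pure memoryless strategy $\pi$ that almost surely reaches a state of some MEC in $U$;
- a point $z_C\in F_C$ for each $C\in U$.

Its *entry vector* $\lambda$ gives, for each $C\in U$, the probability that $C$ is the first member of $U$ visited, and is zero outside $U$. Its *law* puts mass $\lambda_C$ at $Rz_C$.

**Lemma 9.** Every vertex $\lambda$ of $\Lambda$ is the entry vector for $U=\{C:\lambda_C>0\}$ and some pure memoryless $\pi$.

*Proof.* Choose $c$ such that $\lambda$ is the unique maximiser of $\langle c,\cdot\rangle$ on $\Lambda$. Give reward $c_C$ to the actions of each MEC $C$, and $0$ to all other actions. The expected mean payoff of a strategy is then the inner product of $c$ with its absorption vector. So the optimal strategy $\pi$ from F4 has absorption vector $\lambda$. In particular, it reaches $U$ almost surely.

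The optimal value is constant on each MEC, since any of its states can be reached almost surely from any other. For $C\in U$, the strategy $\pi$ has a recurrent class inside $C$, so this constant is $c_C$.

Let $\lambda'$ be the entry vector of $(U,\pi)$. By the strong Markov property, $\pi$ earns $\langle c,\lambda'\rangle$ from $s_0$. Also $\lambda'\in\Lambda$, since a strategy may stay in the first member of $U$ it visits. By uniqueness, $\lambda'=\lambda$. ∎

Main and Randour [6] prove Carathéodory-type theorems for mixtures of arbitrary pure strategies, whose memory is unrestricted. We need mixtures of simple plans.

**Proposition 10.** If a query with $m$ constraints has a witness, then it is satisfied by a convex combination of the laws of at most $m$ simple plans.

*Proof.* Fix a witness, with absorption vector $\lambda$. For each (C) constraint, fix a maximiser $t$ in (1) for this witness.

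The witness then satisfies $m$ inequalities $\mathbb E f_j(X)\ge c_j$, where each $f_j$ is a coordinate, the indicator of an upper orthant, or a function $t-(t-X_i)^+/p$. Any law satisfying these inequalities satisfies the query. The map $f=(f_1,\dots,f_m)$ is nondecreasing.

In finite dimension, the mean of a bounded random vector lies in the convex hull of any set that contains the vector almost surely. Apply this to $f(X)$ conditioned on $\Omega_C$, where $\lambda_C>0$. By Lemma 7 and monotonicity, there is a finitely supported distribution $\nu_C$ on $F_C$ with
$$\mathbb E_{z\sim\nu_C}f(Rz)\ge\mathbb E[f(X)\mid\Omega_C].$$

Write $\lambda$ as a convex combination of vertices of $\Lambda$. Draw a vertex with these weights, and independently draw each $z_C$ from $\nu_C$. By Lemma 9 this is a distribution $\alpha$ on finitely many simple plans. Let $\varphi_j\in\mathbb R^m$ be the mean of $f$ under the law of plan $j$. Then $\sum_j\alpha_j\varphi_j\ge\mathbb Ef(X)$.

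Now maximise the first coordinate of $\sum_j\alpha_j\varphi_j$ over $\alpha\ge0$, keeping the other $m-1$ coordinates fixed and $\sum_j\alpha_j=1$. This linear program is feasible and bounded, and it has $m$ equality constraints. An optimal basic solution has at most $m$ nonzero entries. ∎

## 5. Proof of Theorem 2

Take the plans of Proposition 10, with weights $\alpha_j>0$ and entry vectors $\lambda^j$. We may assume that there are exactly $m$ of them, since fewer plans give smaller bounds.

Choose $0<\eta\le1$ with $2\eta W\le\varepsilon$. Replace each point $z_C^j$ by $(1-\eta)z_C^j+\eta u_C$. This changes each coordinate of $Rz_C^j$ by at most $\varepsilon$. The new point has the single component $C$. So its memoryless strategy, denoted $\xi_C^j$, yields $X=Rz_C^j$ almost surely from every state of $C$. It suffices to realise the resulting mixture of laws.

**Stochastic update.** Plan $j$ is realised by the memoryless strategy that plays $\xi_C^j$ in each $C\in U_j$ and $\pi_j$ elsewhere. Draw $j$ initially with probability $\alpha_j$.

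**Deterministic update.** Let $\ell_C$ be the number of $j$ with $\lambda_C^j>0$. Call $C$ *full* if $\ell_C=m$.

By (2), stopping $\pi_j$ on entry to $U_j$ gives a stopping flow. Let $(y,w)$ be the $\alpha$-average of these flows. Every plan stops on entering a full MEC, so $y$ vanishes on all actions whose source is in a full MEC.

In each other MEC with $w(C)>0$, apply Lemma 6 with $x=w(C)u_C$. This gives a single trigger there. With memory $0$, follow the resulting flow. Stopping in a non-full MEC is signalled by its trigger. Stopping in a full MEC happens on entry.

After stopping in $C$, we must choose among $\ell=\ell_C$ strategies $\xi_C^j$, with probabilities $\alpha_j\lambda_C^j/w(C)$. Call these strategies $\xi_1,\dots,\xi_\ell$ and the probabilities $q_1,\dots,q_\ell$. If every state of $C$ has only one action in $C$, the strategies coincide and one memory element suffices.

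Otherwise fix a state $s$ with two actions $a,b$ in $C$. Use memory elements $M_1,\dots,M_\ell$ and $N_1,\dots,N_{\ell-1}$, put $N_\ell=M_\ell$, and start in $N_1$.

- In $M_i$, play $\xi_i$ forever.
- In $N_i$ with $i<\ell$, play uniformly in $C$ until $s$ is reached. At $s$, play $a$ with probability $q_i/(q_i+\dots+q_\ell)$, and $b$ otherwise. Move to $M_i$ after $a$, and to $N_{i+1}$ after $b$.

This selects $\xi_i$ with probability $q_i$, using $2\ell-1$ elements and deterministic updates. The run never leaves $C$ again, so different MECs can reuse the same elements.

In a full MEC, memory $0$ has no other use, so we identify it with $N_1$. This takes at most $2m-1$ elements. A non-full MEC takes at most $1+(2\ell_C-1)\le2m-2$.

**Optimality.** The case $m=1$ is trivial, so let $m\ge2$. Take one state and two loops, with rewards $(0,0)$ and $(m-1,-(m-1))$. The query is
$$\mathbb P[X_1\ge i]\ge1-\frac im\quad(1\le i<m),\qquad \mathbb E[X_2]\ge-\frac{m-1}2.$$
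A witness draws $i$ uniformly from $\{0,\dots,m-1\}$ and then plays the second loop independently with probability $i/(m-1)$.

Let $\varepsilon<1/(2m)$, and consider a finite-memory $\varepsilon$-witness. Since there is one state, the memory is a finite Markov chain. Almost surely $X_2=-X_1$, and $X_1$ is determined by the recurrent class that this chain enters.

Let $q$ be the quantile function of $X_1$. The percentile constraints give $q(u)\ge i-\varepsilon$ for $i/m<u<(i+1)/m$. The expectation constraint gives $\int_0^1q\le(m-1)/2+\varepsilon$. Hence $q(u)-\lfloor mu\rfloor+\varepsilon$ is nonnegative on these $m$ intervals and has integral at most $2\varepsilon$. So it is at most $2\varepsilon m$ somewhere in each of them.

Thus $X_1$ has an atom in each of the $m$ disjoint intervals $[i-\varepsilon,\ i-\varepsilon+2\varepsilon m]$. There are therefore at least $m$ reachable recurrent classes, and at least $m$ memory elements.

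With deterministic update, there is one initial element and each element has at most two successors. Contract each recurrent class to a point, and take a spanning out-tree from the initial element. It has at least $m$ leaves and out-degree at most $2$, so it has at least $m-1$ internal nodes. These are transient memory elements. The total is at least $2m-1$. ∎

## 6. Upper bounds in Theorem 3

Consider the following system. Its variables include a stopping flow $(y,w)$ and, for each MEC $C$ and each $j\le m$, a circulation $x^{C,j}$ supported in $C$. Abbreviate $\lambda^{C,j}=x^{C,j}(C)$ and $b^{C,j}=Rx^{C,j}$. Require $\sum_j\lambda^{C,j}=w(C)$ for every $C$. For each constraint of the query, require the corresponding condition:

- **(E)** $\sum_{C,j}b_i^{C,j}\ge c$.
- **(S)** There is a set $J$ of pairs $(C,j)$ such that $\sum_{J}\lambda^{C,j}\ge p$, and $b_i^{C,j}\ge v_i\lambda^{C,j}$ for all $(C,j)\in J$ and $i\in I$.
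- **(C)** There are a real $t$ and numbers $d^{C,j}\ge0$ such that $d^{C,j}\ge t\lambda^{C,j}-b_i^{C,j}$ and $t-\frac1p\sum_{C,j}d^{C,j}\ge c$.

These conditions say exactly that the query is satisfied by the law with mass $\lambda^{C,j}$ at $b^{C,j}/\lambda^{C,j}$, where pairs of mass zero are omitted.

If the query has a witness, Proposition 10 gives a solution with $x^{C,j}=\alpha_j\lambda^j_Cz^j_C$. Conversely, a solution gives a witness. Follow Lemma 5. On stopping in $C$, choose $j$ with probability $\lambda^{C,j}/w(C)$, and apply F3 to $x^{C,j}/\lambda^{C,j}$.

The system has polynomial size, and the sets $J$ can be encoded by $0/1$ variables. So the general problem is in $\exists\mathbb R$.

Without (C) constraints, guessing the sets $J$ leaves a linear program. So that problem is in NP.

Finally, suppose there is a fixed number $g$ of (C) constraints, and guess the sets $J$. In standard form the system is $M(t)u=b(t)$, $u\ge0$, with entries affine in $t\in\mathbb R^g$. If it is feasible for some $t$, it has a basic feasible solution. This solution is determined by a nonsingular square submatrix of $M(t)$, whose rows and columns we guess.

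By Cramer's rule, nonsingularity of that submatrix and feasibility of its solution are sign conditions on polynomially many polynomials in $t$. These have polynomial degree and bit size, and for fixed $g$ they are computable in polynomial time by interpolation. Existential sentences over the reals with a fixed number of variables are decidable in polynomial time [11]. So the problem is in NP. ∎

## 7. Lower bounds in Theorem 3

### 7.1 Percentile constraints

We reduce from Not-All-Equal 3SAT, which is NP-complete [12]. It asks for an assignment under which every clause contains both a true and a false literal.

Given a formula with $n$ variables, take one state with one loop for each of the $2n$ literals. For a set $L$ of literals, let $X_L$ be the mean payoff of the indicator reward of $L$. The query requires:

- $\mathbb P[X_{\{\ell\}}\ge1/n]\ge1/2$ for every literal $\ell$;
- $\mathbb P[X_L\ge1/n]\ge1$ whenever $L$ is a pair $\{\ell,\neg\ell\}$, a clause, or the set of negated literals of a clause.

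Suppose a not-all-equal assignment exists. Toss a fair coin to choose it or its complement. Then cycle through the $n$ true literals forever. This strategy is a witness.

Conversely, fix a witness. The empirical frequencies of the $n$ pairs sum to $1$, and almost surely each has $\liminf$ at least $1/n$. So each converges to $1/n$. On such runs, $X_{\{\ell\}}\ge1/n$ forces the frequency of $\neg\ell$ to tend to $0$.

The events $X_{\{\ell\}}\ge1/n$ and $X_{\{\neg\ell\}}\ge1/n$ are therefore almost surely disjoint. Each has probability at least $1/2$, so almost surely exactly one of them holds. Thus almost every run defines an assignment whose false literals have frequency $0$. By the remaining constraints, every clause and every negated clause contains a true literal. This proves Theorem 3(a). ∎

### 7.2 Two constraints in dimension two

**Lemma 11.** The following problem is NP-hard. The input is an acyclic MDP whose terminal states are labelled by points of $\mathbb Q_{\ge0}\times\mathbb Q$. The question is whether, under some strategy, the expected terminal label $(Y,Z)$ satisfies $Z\le Y^2$.

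The proof places exponentially many points on a parabola by a doubling recursion, in the manner of Hrubeš and Yehudayoff's construction for Newton polygons [13]. It combines this with the Chinese-remainder encoding of Stockmeyer and Meyer [14].

*Proof.* Put $\gamma(t)=(t,t^2)$. For $T\subseteq\mathbb R$, let $\mathcal E(T)$ be the convex hull of $\{(t,z):t\in T,\ z\ge t^2\}$.

Take a 3SAT formula with $n$ variables. Let $p_1,\dots,p_n$ be the first $n$ primes, and let $N=\lceil\log_2\prod_jp_j\rceil$. Associate the progression $1+p_j\mathbb Z$ with the $j$-th variable, and $p_j\mathbb Z$ with its negation.

*A gadget for the progression $\alpha+p\mathbb Z$.* Put $H=p2^N$ and $d_i=H/2^i$. Define convex sets by $P_0=\{\gamma(\alpha)\}$, $Q_0=\{\gamma(\alpha+H)\}$ and
$$P_{i+1}=\mathrm{conv}(P_i\cup Q_i),\qquad Q_{i+1}=\tfrac12(P_i+Q_i)-(0,d_i^2/4).$$
Let $T_i=\alpha+2d_i\mathbb Z$, $T_i'=T_i+d_i$ and $J=[\alpha,\alpha+H]$. We claim that
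$$\gamma(T_i\cap J)\subseteq P_i\subseteq\mathcal E(T_i),\qquad \gamma(T_i'\cap J)\subseteq Q_i\subseteq\mathcal E(T_i').\tag{3}$$

This is clear for $i=0$. The inductive step for $P_{i+1}$ follows from $T_{i+1}=T_i\cup T_i'$.

For $Q_{i+1}$, take $s\in T_i$ and $t\in T_i'$. Then $(s+t)/2\in T'_{i+1}$ and $|s-t|\ge d_i$. Moreover,
$$\tfrac12\big(\gamma(s)+\gamma(t)\big)-\Big(0,\frac{d_i^2}4\Big)=\gamma\Big(\frac{s+t}2\Big)+\Big(0,\frac{(s-t)^2-d_i^2}4\Big).$$
This gives $Q_{i+1}\subseteq\mathcal E(T'_{i+1})$. Every point of $T'_{i+1}\cap J$ is the midpoint of some $s\in T_i\cap J$ and $t\in T_i'\cap J$ with $|s-t|=d_i$. This gives the other inclusion and proves (3). Note that $T_{N+1}=\alpha+p\mathbb Z$.

We now build states whose sets of attainable expected labels are $2^{-i}P_i$ and $2^{-i}Q_i$. For $i=0$ they are terminals.

- The state for $P_{i+1}$ has two actions. Each moves with probability $1/2$ to a terminal labelled $(0,0)$. Otherwise the first moves to the state for $P_i$, and the second to the state for $Q_i$.
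- The state for $Q_{i+1}$ has one action. It moves to the states for $P_i$ and $Q_i$ with probability $1/4$ each. Otherwise it moves to a terminal labelled $-2^{-i}(0,d_i^2/4)$.

Finally multiply all labels by $2^{N+1}$. The top state of the gadget then attains exactly $P_{N+1}$. The gadget has $O(N)$ states and labels of polynomial bit size.

*The reduction.* The initial state moves to a uniformly random clause. There the controller chooses a literal of the clause and enters the gadget for its progression.

Suppose the formula is satisfiable. By the Chinese remainder theorem, some integer $t\in[1,\prod_jp_j]$ lies in the progressions of all true literals. It lies in the interval $J$ of every gadget. By (3), the controller can attain $\gamma(t)$ from every clause, and then $Z=Y^2$.

Conversely, suppose $Z\le Y^2$. By (3), $(Y,Z)$ is a convex combination, with positive weights $\theta_l$, of points $(t_l,z_l)$ with $z_l\ge t_l^2$. For each clause, some $t_l$ lies in the progression of one of its literals. Now
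$$\sum_l\theta_l(t_l-Y)^2\le Z-Y^2\le0,$$
so every $t_l$ equals $Y$. Set variable $j$ true exactly when $Y\equiv1\pmod{p_j}$. This assignment satisfies every clause. ∎

**Hardness in Theorem 3(b).** Take an instance of Lemma 11. Choose a rational $B\ge1$ such that all label coordinates have absolute value at most $B/4$.

Add absorbing states *high*, *low* and *zero*, with rewards $(1,1)$, $(-1/B,0)$ and $(0,0)$. A terminal labelled $(\rho_1,\rho_2)$ now moves to *high* with probability $\rho_1/B$, to *low* with probability $1/4+\rho_2/B$, and to *zero* otherwise. From the old initial state, *high* and *low* are therefore reached with probabilities
$$y=Y/B,\qquad z=1/4+Z/B.$$

A new initial state moves with probability $1/2$ to the old one, and otherwise to a state $h$. The state $h$ has two loops, with rewards $(0,0)$ and $(1,-1)$. All other rewards are zero. The query is
$$\mathbb E[X_2]\ge0,\qquad\mathrm{CVaR}_{1/2}(X_1)\ge-\frac1{4B}.$$

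Fix a witness. By Lemma 7, $\mathbb E[X\mid h]\le(u,-u)$ for some $u\in[0,1]$. The first constraint gives $u\le y$.

In (1), take $V=0$ on runs ending in *high*, $V=1$ on runs ending in *low* or *zero*, and $V=y$ on runs through $h$. Then $\mathbb EV=1/2$, and
$$\mathrm{CVaR}_{1/2}(X_1)\le yu-\frac zB\le y^2-\frac zB=\frac{Y^2-Z}{B^2}-\frac1{4B}.$$
So the second constraint gives $Z\le Y^2$.

Conversely, take a strategy with $Z\le Y^2$, and in $h$ play the second loop independently with probability $u=y$. Then $\mathbb E[X_2]=0$, and $X_1=y\in[0,1]$ almost surely on runs through $h$. Hence $V$ selects the lowest half of the distribution, and both inequalities above are equalities. The strategy is a witness. ∎

Brázdil, Chatterjee, Forejt and Kučera [5] asked for the exact complexity of meeting bounds on the expectation and the variance of a mean payoff. They proved membership in PSPACE for the *global* variance $\mathrm{Var}(X)$. They proved membership in NP for the *hybrid* variance, the expected long-run average of $(r(A_t)-\mathbb EX)^2$.

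**Corollary 12.** Both problems are NP-hard, even with rewards in $\{-1,0,1\}$ and no constraint on the expectation. Hence the hybrid-variance problem is NP-complete.

*Proof.* With $B$ as above, replace a terminal $(\rho_1,\rho_2)$ by a lottery on absorbing states with rewards $-1,0,1$. Give the lottery mean $\rho_1/B$ and second moment $1/2+\rho_2/B^2$. It exists because the mean lies in $[0,1/4]$ and the second moment in $[1/4,3/4]$. Both variances then equal $1/2+(Z-Y^2)/B^2$, which is at most $1/2$ exactly when $Z\le Y^2$. ∎

### 7.3 Hardness for $\exists\mathbb R$

The problem ETR-INV is $\exists\mathbb R$-complete [15]. It asks for $\xi_1,\dots,\xi_n\in[1/2,2]$ satisfying given equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$ and $\xi_i\xi_j=1$.

Substitute $u_i=\xi_i/(2n)$ and $u_0=1-\sum_{i\ge1}u_i$. We now seek a probability vector $u$ on $\{0,\dots,n\}$. Split each equation into two inequalities. Every resulting condition, including the range bounds, can be written as
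$$u(I)\,\langle\beta,u\rangle-\langle\kappa,u\rangle\ge c,\qquad I\subseteq\{0,\dots,n\},\quad\beta,\kappa\in\{0,1,2\}^{n+1},\tag{4}$$
where $u(I)=\sum_{i\in I}u_i$:

- For a linear inequality, take $I=\{0,\dots,n\}$.
- For $u_iu_j\ge c$, take $I=\{i\}$, $\beta=e_j$ and $\kappa=0$.
- For $-u_iu_j\ge c$, take $I=\{i\}$, $\beta=\mathbf 1-e_j$ and $\kappa=e_i$.

The initial state of the MDP moves to states $h,g,g'$ with probabilities $\frac12,\frac14,\frac14$. The state $h$ has loops $0,\dots,n$. In $g$ the controller chooses one of the absorbing states $g_0,\dots,g_n$. In $g'$ it chooses one of the absorbing states $g'_0,\dots,g'_n$.

For each tuple $(I,\beta,\kappa,c)$, introduce a reward coordinate with:

- reward $\beta_i$ on loop $i$ of $h$;
- reward $2$ in $g_i$ for $i\in I$, and $0$ in $g_i$ for $i\notin I$;
- reward $-\kappa_i$ in $g_i'$.

Require $\mathrm{CVaR}_{1/2}\ge c/2$ in this coordinate.

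Fix a strategy, and let $y,y'$ be the distributions of its choices in $g,g'$. By Lemma 7, there is one probability vector $u$ on the loops such that $\mathbb E[X\mid h]\le Ru$ in all coordinates.

In (1), take $V=0$ on runs ending in $g_i$ with $i\in I$, $V=y(I)/2$ on runs through $h$, and $V=1$ on all other runs. Then
$$\mathbb EV=\frac{y(I)}4+\frac{1-y(I)}4+\frac14=\frac12.$$
So in this coordinate
$$2\,\mathrm{CVaR}_{1/2}\le y(I)\langle\beta,u\rangle-\langle\kappa,y'\rangle.\tag{5}$$
If the loops are drawn independently from $u$, equality holds. Indeed, $-\kappa_i\le0\le\langle\beta,u\rangle\le2$, so $V$ then selects the lowest half of the distribution.

For every $i$, also add the coordinate and constraint for the tuple $(\{0,\dots,n\},e_i,e_i,0)$, and a copy of it with the roles of $g$ and $g'$ exchanged.

By (5), a witness has $u\ge y'$ and $u\ge y$. All three are probability vectors, so $u=y=y'$. Then (5) shows that $u$ satisfies every condition (4).

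Conversely, if $u$ satisfies all conditions (4), the memoryless strategy that uses $u$ in $h$, $g$ and $g'$ is a witness. This proves Theorem 3(c). ∎

## 8. Proof of Theorem 4

The algorithm uses the sampling method that is standard for approximate equilibria and for nets of convex hulls [16].

**Algorithm.** Let $T=\lfloor8W^2\ln(2k)/\varepsilon^2\rfloor+1$. For each multiset of $T$ actions, compute its average reward vector $g$. Output $g-\frac\varepsilon2\mathbf 1$ if this vector is achievable, which F2 decides by linear programming. There are at most $|A|^T$ tests.

Let $v$ be achievable. By F2, $v\le Rx$ for a probability vector $x$ on $A$ such that $Rx$ is achievable. Sample $T$ actions independently from $x$, and let $g$ be their average reward. By Hoeffding's inequality,
$$\mathbb P\big[\|g-Rx\|_\infty>\varepsilon/2\big]\le2k\,e^{-T\varepsilon^2/(8W^2)}<1.$$
So some multiset satisfies $Rx-\varepsilon\mathbf 1\le g-\frac\varepsilon2\mathbf 1\le Rx$. Its vector is output, and it dominates $v-\varepsilon\mathbf 1$.

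**Lower bound.** Take one state with $n$ loops, and put $t=\lfloor\ln n/(128\varepsilon^2)\rfloor$. For large $n$ we have $\varepsilon t\ge1$ and $t\le n^{2/5}\ln n$.

Greedily choose $t$-element sets of loops that pairwise share fewer than $t/2$ elements. Each choice excludes at most $2^tn^{t/2}$ sets. The resulting family $\mathcal I$ therefore has size at least
$$\binom nt\Big/\big(2^tn^{t/2}\big)\ge\Big(\frac{\sqrt n}{2t}\Big)^t=n^{\Omega(t)}.$$

We use the following bound [17, Proposition 7.3.2]. For even $N$ and an integer $0\le\tau\le N/8$, a sum of $N$ independent uniform signs is at least $2\tau$ with probability at least $\frac1{15}e^{-16\tau^2/N}$.

Give the loops independent uniform $\pm1$ rewards. For distinct $I,J\in\mathcal I$, the difference of their reward sums is a sum of $N=|I\triangle J|\ge t$ independent signs, and $N$ is even. Take $\tau=\lfloor\varepsilon t\rfloor+1\le2\varepsilon t\le N/8$. The average rewards of $I$ and $J$ then differ by more than $2\varepsilon$ with probability at least
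$$\tfrac1{15}e^{-64\varepsilon^2t}\ge\frac1{15\sqrt n}.$$

Take $n$ independent reward coordinates of this kind. A given pair is separated by none of them with probability at most $e^{-\sqrt n/15}$. There are at most $n^{2t}=e^{o(\sqrt n)}$ pairs, so some choice of rewards separates all pairs. Fix it, and add the $n$ negated coordinates.

For $I\in\mathcal I$, the average reward vector $v_I$ is achievable by uniform play on $I$. Let $u$ belong to an $\varepsilon$-Pareto set, and fix a probability vector $x$ with $u\le Rx$. If $v_I\le u+\varepsilon\mathbf 1$, then $\|Rx-v_I\|_\infty\le\varepsilon$, because the coordinates come in opposite pairs. The vectors $v_I$ are more than $2\varepsilon$ apart, so each $u$ serves at most one $I$. The set therefore has at least $|\mathcal I|=n^{\Omega(\log n/\varepsilon^2)}$ points. ∎

## References

1. T. Brázdil, V. Brožek, K. Chatterjee, V. Forejt, A. Kučera. Markov decision processes with multiple long-run average objectives. *LMCS* 10(1:13), 2014.
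2. K. Chatterjee, Z. Křetínská, J. Křetínský. Unifying two views on multiple mean-payoff objectives in Markov decision processes. *LMCS* 13(2:15), 2017.
3. M. Randour, J.-F. Raskin, O. Sankur. Percentile queries in multi-dimensional Markov decision processes. *Formal Methods in System Design* 50, 2017.
4. J. Křetínský, T. Meggendorfer. Conditional value-at-risk for reachability and mean payoff in Markov decision processes. LICS 2018; arXiv:1805.02946.
5. T. Brázdil, K. Chatterjee, V. Forejt, A. Kučera. Trading performance for stability in Markov decision processes. LICS 2013; arXiv:1305.4103.
6. J. C. A. Main, M. Randour. Mixing any cocktail with limited ingredients. arXiv:2502.18296.
7. J. Filar, D. Krass, K. Ross. Percentile performance criteria for limiting average Markov decision processes. *IEEE Trans. Automatic Control* 40, 1995.
8. M. Puterman. *Markov Decision Processes*. Wiley, 1994, Chapter 9.
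9. R. T. Rockafellar, S. Uryasev. Conditional value-at-risk for general loss distributions. *J. Banking & Finance* 26, 2002. Also H. Föllmer, A. Schied, *Stochastic Finance*, de Gruyter, Chapter 4.
10. L. Lovász, P. Winkler. Efficient stopping rules for Markov chains. STOC 1995.
11. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Computation* 13, 1992.
12. T. Schaefer. The complexity of satisfiability problems. STOC 1978.
13. P. Hrubeš, A. Yehudayoff. Shadows of Newton polytopes. CCC 2021.
14. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.
15. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is $\exists\mathbb R$-complete. STOC 2018.
16. R. Lipton, E. Markakis, A. Mehta. Playing large games using simple strategies. EC 2003. Also N. Alon, T. Lee, A. Shraibman, S. Vempala, The approximate rank of a matrix and its algorithmic applications, STOC 2013.
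17. J. Matoušek, J. Vondrák. *The Probabilistic Method*. Lecture notes, Charles University, 2008.
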